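\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Log-concavity of the partition function from Euler's product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $p(n)^2\ge p(n-1)\,p(n+1)$ for all $n>25$.
It uses Euler's product, two calculus lemmas and a finite check.
No modular transformation, and no exact or asymptotic formula for $p(n)$, is needed.

\smallskip
\noindent\textbf{MSC classes:} 05A17, 05A20, 11P82
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A positive sequence is \emph{log-concave} at $n$ when its $n$-th term is at least the geometric mean of its two neighbors. The number $p(n)$ of partitions of $n$ lacks this property at $n=1,3,\ldots,25$. Nicolas~\cite{Ni}, and independently DeSalvo and Pak~\cite{DP}, showed that there are no later exceptions.

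\begin{thm}\label{main}
For all $n>25$, we have $\,p(n)^2\ge p(n-1)\,p(n+1)$.
\end{thm}

The ratio of the two sides is $1+O(n^{-3/2})$, so a proof that estimates the three values separately must know each of them very accurately. The original proofs get this accuracy from the Hardy--Ramanujan--Rademacher expansion~\cite{HR,R}, and thus from the modularity of the eta function and the circle method. In~\cite{DP}, the expansion is combined with Lehmer's remainder bounds~\cite{L1,L2} and a computation for $n<2600$.

We do not estimate $p(n)$ at all. By the AM--GM inequality, it suffices to find one $x>0$ with
\begin{equation}\label{linear}
2\,p(n)\,-\,x^{-1}p(n-1)\,-\,x\,p(n+1)\,>\,0.
\end{equation}
The left side is a single Fourier integral, in which the cancellation has already taken place. Bounds that lose a constant factor are then enough to find its sign.

This reduction is known. The closest earlier work is by Zheng~\cite[Appendix~A]{Z}, who applies it to $k$-regular partitions for $n\ge 17000$ (see~\S\ref{ss:zheng}). Our contribution is a simpler estimate of the integral. It needs one moment bound and one decay bound valid on the whole circle, it cuts the integral only once, and it works for all $n\ge 2132$.

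Section~\ref{sec:proof} contains the entire proof. Earlier work and the finite check are discussed in Section~\ref{sec:final}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\noindent
Let $c=\pi^2/6$. For $|q|<1$, Euler's product gives
\begin{equation}\label{euler}
P(q):=\sum_{n\ge0}p(n)\,q^n=\prod_{d\ge1}\frac1{1-q^d}
=\exp\sum_{k\ge1}a_k\,q^k,
\qquad\text{where}\quad a_k=\sum_{m\mid k}\frac1m\,\ge\,1.
\end{equation}
For $t>0$ and real $\theta$, write $x=e^{-t}$ and $S=2\sin(\theta/2)$, so that $S^2=2-2\cos\theta$. Define
\[
M_j(t)=\sum_{k\ge1}k^ja_k\,x^k,\qquad
A=\sum_{k\ge1}a_k\,x^k\,(1-\cos k\theta),\qquad
B=\sum_{k\ge1}a_k\,x^k\,(k\theta-\sin k\theta).
\]

\begin{lemma}\label{moments}
For all $t>0$, we have $\,M_1(t)\le c/t^2$, $\,M_2(t)\le 2c/t^3\,$ and $\,M_3(t)\le 6c/t^4$.
\end{lemma}

\begin{proof}
For $s>0$, let
\[
f(s)=s^3\sum_{m\ge1}m^2e^{-ms}=\frac{s^3\cosh(s/2)}{4\sinh^3(s/2)}\,,
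\qquad\text{so that}\qquad
\frac{f'(s)}{f(s)}=\frac3s-\frac{2+\cosh s}{\sinh s}\,.
\]
Since $s(2+\cosh s)-3\sinh s=\sum_{r\ge2}(2r-2)\,s^{2r+1}/(2r+1)!>0$, the function $f$ is decreasing. Writing $k=dm$, we obtain
\[
M_3(t)=\sum_{d,m\ge1}d^3m^2e^{-dmt}=\frac1{t^3}\sum_{d\ge1}f(dt)
\le\frac1{t^4}\int_0^\infty f(s)\,ds=\frac1{t^4}\sum_{m\ge1}\frac6{m^2}=\frac{6c}{t^4}\,.
\]
The other two bounds follow from $M_{j-1}(t)=\int_t^\infty M_j(u)\,du$.
\end{proof}

\begin{lemma}\label{decay}
For all $0<t\le 1/36$ and $0<\theta\le\pi$, we have $\,e^{-A}<2.2\,t^9/S^6$.
\end{lemma}

\begin{proof}
Let $w=xS^2/t^3$, so that $0<w<4/t^3$. We use $a_k\ge1$ and sum the geometric series. Since $\frac{1+x}{2(1-x)}=\frac12\coth\frac t2>\frac1t$ and $1-x<t$, this gives
\[
A\,\ge\,\sum_{k\ge1}x^k(1-\cos k\theta)
\,=\,\frac{1+x}{2(1-x)}\cdot\frac{xS^2}{(1-x)^2+xS^2}
\,>\,\frac1t\cdot\frac{xS^2}{t^2+xS^2}\,=\,\frac{w}{1+tw}\,.
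\]
We claim that $g(v):=v^3e^{-v/(1+tv)}<2$ for all $0<v\le4/t^3$. If $v\le4$, then $1+tv\le10/9$, and
\[
g(v)\,\le\, v^3e^{-9v/10}\,\le\,\Bigl(\frac{10}{3e}\Bigr)^3<\,1.9\,.
\]
Next, $g'(v)$ has the sign of the convex quadratic $3(1+tv)^2-v$, which is negative at $v=4$. Thus, to the right of $4$, the function $g$ first decreases and then increases, and it remains to check the endpoint $v=4/t^3$. There $v/(1+tv)=1/t-t/(t^2+4)$. As $t^{-9}e^{-1/t}$ is increasing for $t<1/9$, we get
\[
g(4/t^3)\,<\,64\,t^{-9}e^{-1/t+t/4}\,\le\,64\cdot36^9\,e^{-36+1/144}\,<\,1.6\,.
\]
This proves the claim. Hence $e^{-A}<2/w^3=2e^{3t}\,t^9/S^6$, and $2e^{3t}\le 2e^{1/12}<2.2$.
\end{proof}

\begin{prop}\label{large}
For all $n\ge2132$, we have $\,p(n)^2>p(n-1)\,p(n+1)$.
\end{prop}

\begin{proof}
The function $M_1$ decreases continuously from $\infty$ to $0$, so we can choose $t$ with $M_1(t)=n$. By Lemma~\ref{moments}, we have $t^2\le c/n$. Since $36^2c<2132$, it follows that $t<1/36$.

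For this $t$, equation~\eqref{euler} gives $P(xe^{i\theta})\,e^{-in\theta}=P(x)\,e^{-A-iB}$. Here $A$ is even and $B$ is odd in~$\theta$. Extracting the coefficients with indices $n-1$, $n$, $n+1$, we obtain
\begin{equation}\label{fourier}
\begin{aligned}
2\,p(n)-x^{-1}p(n-1)-x\,p(n+1)
&=\frac{1}{2\pi x^n}\int_{-\pi}^{\pi}\bigl(2-e^{i\theta}-e^{-i\theta}\bigr)\,P(xe^{i\theta})\,e^{-in\theta}\,d\theta\\
&=\frac{P(x)}{\pi x^n}\int_0^\pi S^2e^{-A}\cos B\;d\theta .
\end{aligned}
\end{equation}
We split the last integral at the point $\delta$ defined by $c\,\delta^3=\sqrt2\,t^4$. Note that $\delta<t<1/36$.

\smallskip
First, let $0\le\theta\le\delta$. Recall that $1-\cos y\le y^2/2$ and $0\le y-\sin y\le y^3/6$ for $y\ge0$. By Lemma~\ref{moments},
\[
A\le \frac{c\,\theta^2}{t^3}\,,\qquad 0\le B\le\frac{c\,\theta^3}{t^4}\,,
\qquad\text{and so}\qquad \cos B\,\ge\,1-\frac{c^2\theta^6}{2t^8}\,=\,1-\frac{\theta^6}{\delta^6}\,\ge\,0.
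\]
Also, $S^2\ge0.99\,\theta^2$ in this range. The factor $1-\theta^6/\delta^6$ is negative for $\theta>\delta$, so extending the resulting integral to infinity only lowers it:
\begin{align*}
\int_0^\delta S^2e^{-A}\cos B\;d\theta
&\,\ge\,0.99\int_0^\infty\theta^2\,e^{-c\theta^2/t^3}\Bigl(1-\frac{c^2\theta^6}{2t^8}\Bigr)\,d\theta
\,=\,0.99\,\frac{\sqrt\pi}{4\,c^{3/2}}\Bigl(1-\frac{105\,t}{16\,c}\Bigr)\,t^{9/2}\\
&\,>\,0.99\cdot0.21\,(1-4t)\,t^{9/2}\,>\,\frac{t^{9/2}}6\,.
\end{align*}
Here we used $\int_0^\infty u^2e^{-u^2}du=\sqrt\pi/4$ and $\int_0^\infty u^8e^{-u^2}du=105\sqrt\pi/32$.

\smallskip
For the remaining range, let $\kappa=\cot(\delta/2)<2/\delta$. Then
\[
\int_\delta^\pi\frac{d\theta}{S^4}\,=\,\frac{\kappa^3}{24}+\frac{\kappa}{8}\,<\,\frac1{3\delta^3}+\frac1{4\delta}\,<\,\frac{0.34}{\delta^3}\,,
\]
and Lemma~\ref{decay} gives
\[
\int_\delta^\pi S^2e^{-A}\,|\cos B|\;d\theta\,<\,2.2\,t^9\cdot\frac{0.34}{\delta^3}\,=\,\frac{0.748\,c}{\sqrt2}\;t^5\,<\,t^5.
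\]

Since $\sqrt t<1/6$, we have $t^5<t^{9/2}/6$, so the integral in~\eqref{fourier} is positive. Therefore,
\[
2\,p(n)\,>\,x^{-1}p(n-1)+x\,p(n+1)\,\ge\,2\sqrt{p(n-1)\,p(n+1)}\,. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{large} covers $n\ge2132$. The cases $26\le n\le2131$ are a direct computation with integers, given in~\S\ref{ss:computer}.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Origins of the method}
The choice $M_1(t)=n$ is the usual saddle point, as in Hayman~\cite{Ha}. It makes $n$ the mean of the distribution $p(m)\,x^m/P(x)$, a point of view used for partitions by B\'aez-Duarte~\cite{BD}, among others. Odlyzko and Richmond~\cite{OR} used such tilted distributions and their characteristic functions to prove log-concavity in high convolution powers. The first step of Lemma~\ref{decay}, which takes all the decay from the term $q/(1-q)$ of $\log P(q)$, is also classical (see e.g.~\cite{Ne}).

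\subsection{Zheng's argument}\label{ss:zheng}
The paper~\cite{Z} concerns quadratic and cubic Tur\'an inequalities for the number $b_k(n)$ of $k$-regular partitions. Its scope is wider than ours, and it bears on $p(n)$ because $b_k(n)=p(n)$ for $k>n$. The reduction~\eqref{linear} and the identity~\eqref{fourier} appear for $b_k(n)$ in its Appendix~A, and we claim no novelty for them. That appendix draws on saddle-point estimates from the body of the paper, and bounds central, intermediate and outer ranges separately.

Two things shorten the argument here. Lemma~\ref{decay} handles the intermediate and outer ranges together. In the central range, the signed lower bound integrates in closed form and involves only upper bounds on the moments, all of which come from the bound on~$M_3$. In particular, we need no lower bound on $t$ or on the variance~$M_2$.

\subsection{The finite check}\label{ss:computer}
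The following Python program expands the product in~\eqref{euler} and tests the cases $26\le n\le 2131$ in exact arithmetic.
\begin{verbatim}
    N = 2132;  p = [1] + [0]*N
    for d in range(1, N+1):
        for m in range(d, N+1): p[m] += p[m-d]
    assert all(p[n]**2 >= p[n-1]*p[n+1] for n in range(26, N))
\end{verbatim}
We have not rerun this computation. Its range lies inside the checks already reported by DeSalvo and Pak for $n<2600$, and by Chen for $n\le8000$ (see~\cite[\S1 and \S7.1]{DP}). The outcome of this check is the only result from the works cited that the proof uses.

Our range is shorter than those left open by the estimates in~\cite{DP} and~\cite[Appendix~A]{Z}. A careful use of Rademacher's series would shorten it much further, at the price of the machinery avoided here.

\end{document}
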